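\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\hyp}{\mathrm{hyp}}
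\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A zero-one law for quantum invariants of surface diffeomorphisms]
{Asymptotics of quantum invariants\\ of surface diffeomorphisms:\\ independence of the character\\ and a zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon, Wong and Yang associate a sequence of quantum invariants to a pseudo-Anosov diffeomorphism, an invariant character and a choice of puncture weights. They conjecture that its exponential growth rate is independent of the character and of the weights, and is given by the volume of the mapping torus. We prove an almost everywhere form of the independence statement, for every pseudo-Anosov diffeomorphism of every punctured surface. The parameters fall into finitely many connected families. In each family, the logarithms of the invariants at almost any two points differ by $O(\log^3 n)$, and no point has a larger growth rate. The conjecture therefore holds either almost everywhere or almost nowhere in each family, and its lower bound only needs to be checked at one point. We do not identify the growth rate with the volume.
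\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Volume Conjecture of Kashaev \cite{Kash} and Murakami--Murakami \cite{MurMur} predicts that the volume of a hyperbolic knot complement can be read from the growth of its quantum invariants. Bonahon, Wong and Yang \cite{BWY1} proposed a counterpart for a pseudo-Anosov diffeomorphism $\phi\colon S\to S$. Given a $\phi$--invariant character $[r]$ of $\pi_1(S)$ in $\SL$, numbers $\theta_v\in\C$ such that the holonomy around each puncture $v$ has eigenvalues $-\E^{\pm\theta_v}$, and a root of unity $q$ of odd order $n$, they consider a representation of the Kauffman bracket skein algebra of $S$ whose isomorphism class is fixed by $\phi$. The corresponding intertwiner $\Lambda^q_{\phi,r}$ is normalized by $|\det\Lambda^q_{\phi,r}|=1$.

\begin{con}[{\cite[\S 1.3]{BWY1}}]
\label{con:BWY}
Fix $k\geq1$, and let $q=\E^{2k\pi\I/n}$ with $n$ odd and coprime to $k$. If $[r]$ is in the same component of the set of $\phi$--invariant characters as the hyperbolic structure of the mapping torus $M_\phi$, then
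$$
\lim_{n\to\infty}\frac1n\log\left|\Tr\Lambda^q_{\phi,r}\right|=\frac1{4k\pi}\vol_\hyp(M_\phi).
$$
\end{con}

The main case is $k=1$. The conjecture contains two assertions. The first one is that the growth rate does not depend on $[r]$ and $\theta_v$, although the invariants themselves do. The second one is that this rate is a volume.

The figure-eight knot complement was treated in \cite{BWY2}. Pandey and Wong \cite{PanWon} extended that case to weights that grow with $n$, and Pandey \cite{Pan} studied the four-puncture sphere. Garoufalidis and Yu \cite{GarYu1, GarYu2} connected these invariants to the 1-loop invariants of one-puncture torus bundles and to the invariants of Baseilhac and Benedetti; see also \cite{BasBen}. Where independence of the character has been established in this literature, it is a by-product of an explicit asymptotic computation. The difficulty in general is that the trace is a sum with massive cancellations, which could a priori vary with the character.

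This article addresses the first assertion for all diffeomorphisms of all punctured surfaces, without computing any asymptotics. In the coordinates of an ideal triangulation, the pairs $y=([r],\theta)$ lying over the irreducible component of the hyperbolic structure form finitely many connected complex spaces, which we call \emph{sheets}. Let $t_n(y)$ be the modulus of the trace at $y$. See \S\ref{sect:Setup} for precise definitions.

\begin{thm}
\label{thm:Intro}
Let $\phi$ be a pseudo-Anosov diffeomorphism of a surface with at least one puncture, let $k\geq 1$, and let $\Y$ be a sheet over the hyperbolic component. There is a sequence $\gamma_n\in[-\infty,+\infty[$ such that
\begin{align*}
\log t_n(y)&\leq\gamma_n+O(\log^2n)&&\text{for every }y\in\Y,\\
\log t_n(y)&\geq\gamma_n-O(\log^3n)&&\text{for almost every }y\in\Y .
\end{align*}
\end{thm}

Here $\gamma_n=-\infty$ only when $t_n$ vanishes on all of $\Y$. The errors are much smaller than the $o(n)$ that Conjecture~\ref{con:BWY} requires.

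\begin{cor}
\label{cor:ZeroOne}
Under the same hypotheses, set $V=\frac1{4k\pi}\vol_\hyp(M_\phi)$.
\begin{enumerate}
\item The set of $y\in\Y$ for which $\frac1n\log t_n(y)$ converges to $V$ has either full measure or measure zero.
\item If $\liminf\frac1n\log t_n(y)\geq V$ for one $y\in\Y$, then this holds for almost every $y\in\Y$.
\item If $\limsup\frac1n\log t_n(y)\leq V$ on a subset of positive measure, then this holds for every $y\in\Y$.
\end{enumerate}
\end{cor}

In the second statement, the point $y$ may even depend on $n$ and go to infinity; see Corollary~\ref{cor:Moving}.

These results fall short of Conjecture~\ref{con:BWY}. We do not prove that $\gamma_n/n$ converges, we do not relate it to the volume, and we do not compare different sheets. Closed surfaces are not covered. What the theorem does is to reduce the conjecture, on a sheet and up to a set of measure zero, to the behavior of one numerical sequence.

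The proof has three steps. In \S\ref{sect:APriori} we show that $\log t_n$ is plurisubharmonic, and bound it by a multiple of $n$ uniformly in the weights. In \S\ref{sect:Recursion} we show that the invariants satisfy linear recursions in the puncture weights, whose coefficients are polynomials independent of $n$ and of the character (Theorem~\ref{thm:Recursion}). This is an analogue of the $q$--holonomicity of the colored Jones function \cite{GarLe}, and relies on ideas of Bernstein and Sabbah \cite{Sab}; a related finiteness principle underlies \cite{GunJorSaf}. The recursions control the invariants along the imaginary directions of the weights. In \S\ref{sect:Growth}, a Phragm\'en--Lindel\"of argument extends this control to all directions, and \S\ref{sect:Proof} concludes with classical estimates for plurisubharmonic functions.

\section{The invariants and their parameter space}
\label{sect:Setup}

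Throughout, $S$ is an oriented surface of genus $g$ with $p\geq1$ punctures, $d=3g+p-3$ is positive, and $\phi\colon S\to S$ is an orientation-preserving diffeomorphism. The integer $k\geq1$ is fixed, $n\geq 3$ is odd and coprime to $k$, and $q=\E^{2k\pi\I/n}$ unless $q$ is declared to be an indeterminate. The letter $C$ denotes positive constants that are independent of $n$ and may change from line to line.

\subsection{Chekhov--Fock intertwiners}
\label{subsect:CheFock}

We recall the constructions of \cite{BonLiu, Liu}, following \cite[\S3]{BWY1}. Let $\tau$ be an ideal triangulation, and let $\Gamma_\tau$ be the free abelian group on its edges. The Chekhov--Fock algebra $\T_\tau$ has a basis of monomials $X^b$, $b\in\Gamma_\tau$, with
$$
X^bX^{b'}=q^{2\sigma(b,b')}X^{b'}X^b
$$
for an antisymmetric integral form $\sigma$ of rank $2d$. Each puncture $v$ determines a central monomial $H_v$, whose exponent is the sum of the edges ending at $v$. These $p$ exponents form a basis of the kernel of $\sigma$ over $\Q$.

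An irreducible representation $\rho\colon\T_\tau\to\End(\mathcal V)$ has dimension $n^d$. It is classified by the scalars $a_e$, $h_v\in\C^*$ such that $\rho(X_e^n)=a_e\Id$ and $\rho(H_v)=h_v\Id$. The only constraint is that $h_v^n=\eta_v(a)$, where $\eta_v(a)$ is the product of the weights $a_e$ of the edges ending at $v$, counted with multiplicity \cite[Theorem~21]{BonLiu}.

Choose ideal triangulations $\tau=\tau_0$, $\tau_1$, \dots, $\tau_T=\phi(\tau)$, with $T\geq1$, such that $\tau_j$ is obtained from $\tau_{j-1}$ by a diagonal exchange at an edge $e_j$. We do not index the edges, so that no reindexing move is needed. Write $\Gamma_j$ and $\T_j$ for the lattice and the algebra of $\tau_j$. Let $\Phi_j$ be the coordinate change from $\T_j$ to the fraction algebra of $\T_{j-1}$, which sends $H_v$ to $H_v$. Let $\iota\colon\T_0\to\T_T$ be the isomorphism induced by $\phi$; we use the same letter for the corresponding map of lattices.

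An edge weight system $a=a^{(0)}$ for $\tau_0$ determines edge weight systems $a^{(j)}$ for the $\tau_j$, provided that each of the numbers
$$
z_j=a^{(j-1)}_{e_j}
$$
is different from $-1$. It is \emph{periodic} if $\phi$ sends $a^{(0)}$ to $a^{(T)}$. Periodic edge weight systems form an algebraic variety $\PP$, and each of them determines a $\phi$--invariant character in $\PSL$.

Let $c$ be the number of orbits of $\phi$ on the set of punctures. On $\PP$ the function $\eta_v$ depends only on the orbit of $v$, which gives a map $\eta\colon\PP\to(\C^*)^c$. Set
$$
\widetilde\PP=\left\{(a,\theta)\in\PP\times\C^c;\ \E^{2\theta}=\eta(a)\right\},
$$
where exponentials are taken coordinate by coordinate.

For $(a,\theta)\in\widetilde\PP$, let $\rho_0\colon\T_0\to\End(\mathcal V)$ be classified by $a$ and by $h=\E^{2\theta/n}$. By \cite[Lemma~27]{BonLiu}, the representations $\rho_j=\rho_{j-1}\circ\Phi_j$ are well defined, irreducible, and classified by $a^{(j)}$ and $h$. Consequently there is $\Lambda\in\mathrm{GL}(\mathcal V)$, unique up to a scalar, with
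\begin{equation}
\label{eqn:Intertwiner}
\rho_T\circ\iota\,(X)=\Lambda\,\rho_0(X)\,\Lambda^{-1}\qquad\text{for every }X\in\T_0.
\end{equation}
We normalize it by $|\det\Lambda|=1$, and define
$$
t_n(a,\theta)=\left|\Tr\Lambda\right|.
$$

Suppose that the character of $a$ lifts to a $\phi$--invariant irreducible character $[r]$ in $\SL$ with no sign-reversal symmetry. After changing the signs of some of them, the weights $\theta_v$ of Conjecture~\ref{con:BWY} satisfy $\E^{2\theta}=\eta(a)$, and then $t_n(a,\theta)=|\Tr\Lambda^q_{\phi,r}|$ by \cite[Theorem~16]{BWY1}. We will work only with $t_n$.

\subsection{Components and sheets}
\label{subsect:Sheets}

An irreducible component $\CC$ of $\PP$ is \emph{admissible} if it has dimension $c$ and if $\eta(\CC)$ is Zariski dense in $(\C^*)^c$.

When $\phi$ is pseudo-Anosov, a unique point $a_\hyp\in\PP$ corresponds to the complete hyperbolic metric of $M_\phi$, and $\PP$ has dimension $c$ near this point \cite[Lemma~11]{BWY1}. By the \emph{hyperbolic component}, we mean a $c$--dimensional irreducible component containing $a_\hyp$.

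\begin{lem}
\label{lem:HypAdmissible}
The hyperbolic component is admissible.
\end{lem}

\begin{proof}
Let $a\in\PP$ be close to $a_\hyp$, with $\eta(a)=\eta(a_\hyp)=(1,\dots,1)$. Its character extends to a homomorphism $\pi_1(M_\phi)\to\PSL$ that is close to the hyperbolic monodromy. The number $\eta_v(a)$ is the square of an eigenvalue of the holonomy around $v$ \cite[Lemma~8]{BWY1}, so these holonomies are parabolic. Every peripheral element of $\pi_1(M_\phi)$ commutes with a conjugate of one of them, and is therefore sent to a parabolic element or to the identity. By local rigidity \cite{GarRag}, the homomorphism is conjugate to the hyperbolic monodromy, and $a=a_\hyp$.

Therefore $a_\hyp$ is isolated in its fiber, and the image of the component under $\eta$ has dimension $c$.
\end{proof}

Fix an admissible component $\CC$. Since $\eta$ is dominant and generically finite on $\CC$, there is a nonzero Laurent polynomial $\Delta$ such that
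$$
\eta\colon\CC^\circ=\{a\in\CC;\ \Delta(\eta(a))\neq0\}\longrightarrow\{\Delta\neq0\}
$$
is a finite unramified covering of smooth varieties. Set
$$
\delta(\theta)=\log\left|\Delta(\E^{2\theta})\right|,\qquad\Omega=\{\theta\in\C^c;\ \delta(\theta)>-\infty\}.
$$
The part of $\widetilde\PP$ lying over $\CC^\circ$ is a finite covering of the connected manifold $\Omega$, by $(a,\theta)\mapsto\theta$. It consequently has finitely many connected components. A \emph{sheet} $\Y$ is the closure in $\widetilde\PP$ of such a component $\Y^\circ$. Measure on $\Y$ refers to the Lebesgue class of the complex manifold $\Y^\circ$.

The translations $(a,\theta)\mapsto(a,\theta+2\pi\I w)$, $w\in\Z^c$, permute the sheets. We fix $\ell_0\geq1$ such that those with $w\in\ell_0\Z^c$ preserve every sheet.

Choose $\kappa>0$ large enough that the function
$$
\omega(\theta)=\kappa\,(1+|\Re\theta|)-\delta(\theta)
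$$
is at least $1+|\Re\theta|$. It measures how degenerate the edge weights are. Indeed, a regular function on $\CC^\circ$ is a root of a monic polynomial with coefficients in $\C[\eta^{\pm1},\Delta^{-1}]$. Applying this to the functions $a^{(j)}_e$, $1+z_j$ and their inverses gives
\begin{equation}
\label{eqn:Omega}
\big|\log|a^{(j)}_e|\big|\leq C\,\omega(\theta),\qquad\big|\log|1+z_j|\big|\leq C\,\omega(\theta)\qquad\text{on }\Y^\circ.
\end{equation}

\subsection{The main theorem}

By Lemma~\ref{lem:HypAdmissible}, the following statement implies Theorem~\ref{thm:Intro}.

\begin{thm}
\label{thm:Main}
Let $\Y$ be a sheet over an admissible component. There is a sequence $\gamma_n\in[-\infty,+\infty[$ with the following properties.
\begin{enumerate}
\item For $n$ large and for all $(a,\theta)\in\Y^\circ$,
$$
\log t_n(a,\theta)\leq\gamma_n+C\,(1+|\theta|)\log^2n+C\,\omega(\theta).
$$
\item For every $y\in\Y$, $\log t_n(y)\leq\gamma_n+O(\log^2n)$.
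\item For almost every $y\in\Y$, $\log t_n(y)\geq\gamma_n-O(\log^3n)$.
\end{enumerate}
The constants in the last two statements may depend on $y$.
\end{thm}

\section{Diagonal exchanges and a first estimate}
\label{sect:APriori}

\subsection{The structure of a diagonal exchange}

We use the well-known factorization of a coordinate change into a monomial map and a conjugation by a quantum dilogarithm; see \cite{FocGon}. For the exchange at $e=e_j$, it reads
\begin{equation}
\label{eqn:Factorization}
\Phi_j=\Psi_j\circ\mu_j .
\end{equation}
Here $\mu_j\colon\T_j\to\T_{j-1}$ is an isomorphism sending monomials to monomials up to powers of $q$, and we also write $\mu_j$ for the induced isomorphism $\Gamma_j\to\Gamma_{j-1}$. The automorphism $\Psi_j$ is given, for $m=\sigma(e,b)$, by
\begin{equation}
\label{eqn:Psi}
\Psi_j(X^b)=
\begin{cases}
X^b\,\prod_{i=1}^{m}\,(1+q^{2i-1}X_e)^{-1}&\text{if }m\geq0,\\
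X^b\,\prod_{i=1}^{-m}\,(1+q^{1-2i}X_e)&\text{if }m\leq0.
\end{cases}
\end{equation}
This is a rewriting of the formulas of \cite{Liu}, including those where sides of the square around $e$ are identified. Since $\Psi_j$ fixes the $H_v$, so does $\mu_j$.

We will need the fact that $\sigma(e_j,\cdot)\neq0$. Up to sign, $\sigma(e_j,f)$ is the alternating count of the occurrences of the edge $f$ among the four sides of the square. It can vanish for all $f$ only if the sides are glued in two adjacent pairs. The surface is then the three-puncture sphere, which is excluded since $d>0$.

\subsection{Plurisubharmonicity and an upper bound}

\begin{prop}
\label{prop:APriori}
Locally on $\widetilde\PP$, the function $t_n$ is the modulus of a holomorphic function. In addition,
$$
t_n(a,\theta)\leq n^d\,4^{nT}\prod_{j=1}^T\max\left(1,|1+z_j|^{-1}\right).
$$
\end{prop}

\begin{proof}
Start from the representation associated to a point $(a^0,\theta^0)$, and multiply the image of each $X_e$ by the root $(a_e/a^0_e)^{1/n}$ that is close to $1$. This gives the representations associated to the nearby points of $\widetilde\PP$, as a holomorphic family. Equation~\eqref{eqn:Intertwiner} is then a holomorphic linear system in $\Lambda$ whose solution space has constant dimension $1$. It locally has an invertible holomorphic solution, which we can divide by a root of its determinant. This proves the first statement.

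For the second one, observe that the operators $|a^{(j)}_e|^{-1/n}\rho_j(X_e)$ generate a group that is finite modulo scalars of modulus $1$. They are consequently unitary for some hermitian norm $\|\ \|_j$ on $\mathcal V$, which is unique up to scaling by irreducibility. Scale these norms so that they all define the same volume. By \eqref{eqn:Intertwiner} and because $|\det\Lambda|=1$, the map $\Lambda$ is an isometry from $\|\ \|_0$ to $\|\ \|_T$.

We now compare two consecutive norms. Write $e=e_j$ and $z=z_j$, and choose $u$ with $u^n=1+z$. Since $n$ is odd, the product of the numbers $1+qx$ over the $n$ roots $x$ of $x^n=z$ is equal to $1+z$. There is therefore a nowhere vanishing function $\psi$ on these roots such that
$$
\psi(x)=u^{-1}(1+qx)\,\psi(q^2x).
$$
The operator $D=\psi\big(\rho_{j-1}(X_e)\big)$ is normal for $\|\ \|_{j-1}$, and we scale $\psi$ so that $|\det D|=1$. By \eqref{eqn:Psi},
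$$
D\,\rho_{j-1}(X^b)\,D^{-1}=u^{\sigma(e,b)}\,\rho_{j-1}\big(\Psi_j(X^b)\big).
$$
It follows from \eqref{eqn:Factorization} that $D^{-1}\rho_j(X^b)D$ is a scalar multiple of a unitary operator for $\|\ \|_{j-1}$. By uniqueness, $\|\xi\|_j=\|D^{-1}\xi\|_{j-1}$ for every $\xi\in \mathcal V$. Therefore
$$
\|\xi\|_{j-1}\leq\frac{\max|\psi|}{\min|\psi|}\,\|\xi\|_j .
$$

The quotient of two values of $\psi$ is a product of fewer than $n$ factors $u^{-1}(1+qx)$. Such a factor has modulus at most $3\,|1+z|^{-1/n}$ if $|z|\leq2$, and at most $4$ if $|z|\geq2$. As a consequence $\max|\psi|/\min|\psi|\leq4^n\max(1,|1+z|^{-1})$. The product of these bounds dominates the operator norm of $\Lambda$ for $\|\ \|_0$, and $\dim \mathcal V=n^d$.
\end{proof}

\section{Linear recursions in the puncture weights}
\label{sect:Recursion}

\subsection{Shifting a puncture weight}
\label{subsect:Shift}

Let $\epsilon_1$, \dots, $\epsilon_c$ be the standard basis of $\C^c$. We first show that changing the weight $\theta_\nu$ amounts to inserting monomials in the trace.

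\begin{lem}
\label{lem:Shift}
There is a positive multiple $\ell$ of $\ell_0$ and, for each $\nu\in\{1,\dots,c\}$, there are vectors $b_j\in\Gamma_j$, $0\leq j\leq T$, with the following property. Set $L=2k\pi\I\ell$. For all $n$, all $(a,\theta)\in\widetilde\PP$ and all $w\in\Z$, the number
$$
f_w=\Tr\left(\rho_0(X^{wb_0})\,\rho_1(X^{wb_1})\cdots\rho_T(X^{wb_T})\,\Lambda\right)
$$
satisfies
$$
|f_w|=t_n(a,\theta+wL\epsilon_\nu)\,\prod_{j=0}^T\left|(a^{(j)})^{b_j}\right|^{w/n}.
$$
\end{lem}

\begin{proof}
For a linear form $\chi\colon\Gamma_j\to\Z$, let $G_\chi$ be the automorphism $X^b\mapsto q^{2\chi(b)}X^b$ of $\T_j$. Conjugation by $X^b$ is then $G_{\sigma(b,\cdot)}$.

We first work over $\Q$. Let $\chi_0$ be a form on $\Gamma_0$ that takes the value $1$ on the exponent of $H_v$ when $v$ is in the $\nu$--th orbit, and the value $0$ for the other punctures. Given $\chi_{j-1}$, use the fact that $\sigma(e_j,\cdot)\neq0$ to choose $b_{j-1}$ such that
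$$
\chi_{j-1}'=\chi_{j-1}-\sigma(b_{j-1},\cdot)
$$
vanishes on $e_j$. Then set $\chi_j=\chi'_{j-1}\circ\mu_j$. These steps do not change the values taken on the exponents of the $H_v$. Since $\iota$ permutes the $H_v$ within each orbit, the form $\chi_T-\chi_0\circ\iota^{-1}$ vanishes on the kernel of $\sigma$. It is therefore equal to $\sigma(b_T,\cdot)$ for some $b_T$.

Multiply all these forms and vectors by a common denominator $\ell$, which we choose to be a multiple of $\ell_0$ and to work for every $\nu$. The construction is linear, so that we can also multiply by $w$. To lighten the notation, we write the rest of the argument for $w=1$.

Because $G_{\chi'_{j-1}}$ fixes $X_{e_j}$, it commutes with $\Psi_j$. By \eqref{eqn:Factorization},
$$
G_{\chi'_{j-1}}\circ\Phi_j=\Phi_j\circ G_{\chi_j}.
$$
Consider the representation $\rho_0'=\rho_0\circ G_{\chi_0}$. It has the same edge weights as $\rho_0$, while $h_\nu$ is multiplied by $q^{2\ell}$. It is therefore associated to $(a,\theta+L\epsilon_\nu)$. Set $\rho_j'=\rho'_{j-1}\circ\Phi_j$ and $B_j=\rho_j(X^{b_j})$. By induction on $j$,
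$$
\rho_j'=\Ad(B_0\cdots B_{j-1})\circ\rho_j\circ G_{\chi_j}.
$$
For $j=T$, the definition of $b_T$ and \eqref{eqn:Intertwiner} give
$$
\rho'_T\circ\iota=\Ad(B_0\cdots B_T)\circ\rho_T\circ\iota\circ G_{\chi_0}=\Ad(B_0\cdots B_T\Lambda)\circ\rho_0'.
$$
This shows that $B_0\cdots B_T\Lambda$ is an intertwiner for $\rho_0'$. To normalize it, note that all the eigenvalues of $B_j$ have modulus $|(a^{(j)})^{b_j}|^{1/n}$.
\end{proof}

\subsection{A finiteness lemma}

Let $\K$ be a field, and let $Q\in\K^*$ be of infinite order. Let $\W_m$ be the $\K$--algebra with invertible generators $S_1$, \dots, $S_m$, $Y_1$, \dots, $Y_m$, where $S_iY_i=QY_iS_i$ and all other pairs of generators commute.

We say that a $\W_m$--module is \emph{holonomic} if it is an increasing union of subspaces $F_D$ with $\dim F_D=O(D^m)$, such that the generators and their inverses send $F_D$ to $F_{D+1}$. Submodules and quotients of holonomic modules are holonomic. The next lemma belongs to the theory of \cite{Sab}; we include a proof for completeness.

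\begin{lem}
\label{lem:Holonomic}
If $M$ is a holonomic $\W_m$--module, then $M\big/\sum_i(S_i-1)M$ has finite dimension.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Write $S=S_m$ and $Y=Y_m$.

Let $M_0$ be the generalized eigenspace of $S$ for the eigenvalue $1$. It is a $\W_{m-1}$--module. The space $Y^iM_0$ is the generalized eigenspace for $Q^i$, so that these spaces are in direct sum. Consequently
$$
(2D+1)\dim(F_D\cap M_0)\leq\dim F_{2D},
$$
and $M_0$ is holonomic over $\W_{m-1}$. For the submodule $N=\bigoplus_iY^iM_0$, the space $N/(S-1)N$ is a quotient of $M_0$, and is holonomic over $\W_{m-1}$ as well.

On $M'=M/N$, all the operators $S-Q^i$ are injective, and $M'$ embeds in the $\W_m$--module obtained by inverting them. In that module, consider the subspaces
$$
F''_D=\prod_{|i|\leq D}(S-Q^i)^{-1}\,F_{3D}M'.
$$
The generators and their inverses send $F''_D$ to $F''_{D+1}$. The union $M''$ of the $F''_D$ is therefore holonomic, and it contains $(S-1)^{-1}M'$. Now
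$$
M'/(S-1)M'\cong(S-1)^{-1}M'/M'
$$
is an eigenspace of $S$ in the holonomic module $M''/M'$. By the previous paragraph, it is holonomic over $\W_{m-1}$.

We thus have an exact sequence of $\W_{m-1}$--modules
$$
N/(S-1)N\longrightarrow M/(S-1)M\longrightarrow M'/(S-1)M'\longrightarrow0
$$
whose outer terms are holonomic. Dividing by the images of the remaining $S_i-1$ is a right exact operation, and the induction hypothesis concludes the proof.
\end{proof}

\subsection{The recursions}

\begin{thm}
\label{thm:Recursion}
For each $\nu$ and each sign $\pm$, there are an integer $s\geq0$ and Laurent polynomials $P_0$, \dots, $P_s\in\Z[q^{\pm1},h_1^{\pm1},\dots,h_c^{\pm1}]$, with $P_s\neq0$, such that the numbers $f_w$ of Lemma~{\upshape\ref{lem:Shift}} satisfy
$$
\sum_{w=0}^sP_w\big(q,\E^{2\theta/n}\big)\,f_{\pm w}=0
$$
for all $n$ and all $(a,\theta)\in\widetilde\PP$.
\end{thm}

\begin{proof}
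In this proof $q$ and the $h_\nu$ are indeterminates. Let $R$ be the above ring of Laurent polynomials, and let $\K$ be its fraction field. Let $A_j$ be the Chekhov--Fock algebra of $\tau_j$ over $R$, divided by the relations $H_v=h_\nu$ for $v$ in the $\nu$--th orbit. The map $\iota$ induces an isomorphism $A_0\to A_T$.

The multiplicative subset generated by the elements $1+q^{2i+1}X_{e_j}$, $i\in\Z$, is preserved under conjugation by monomials. We can therefore invert it in $A_{j-1}$. By \eqref{eqn:Factorization} and \eqref{eqn:Psi}, $\Phi_j$ sends $A_j$ to this localization. Inside the localization, consider the $(A_{j-1},A_j)$--bimodule
$$
M_j=A_{j-1}\cdot\Phi_j(A_j).
$$
Define the $R$--module $\HH$ as the quotient of
$$
M_1\otimes_{A_1}M_2\otimes_{A_2}\cdots\otimes_{A_{T-1}}M_T
$$
by the relations $X\cdot x=x\cdot\iota(X)$ for all $X\in A_0$.

\medskip
\noindent\textsc{Step 1.} \emph{Traces factor through $\HH$.} Given $n$ and $(a,\theta)$, specialize $q$ to $\E^{2k\pi\I/n}$ and $h$ to $\E^{2\theta/n}$. Since $z_j\neq-1$, the representation $\rho_{j-1}$ extends to the localization of $A_{j-1}$. The formula
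$$
x_1\otimes\dots\otimes x_T\longmapsto\Tr\big(\rho_0(x_1)\,\rho_1(x_2)\cdots\rho_{T-1}(x_T)\,\Lambda\big)
$$
defines a linear map $\HH\to\C$. Indeed, it respects the tensor products because $\rho_{j-1}\circ\Phi_j=\rho_j$, and it respects the last relations by \eqref{eqn:Intertwiner} and the cyclicity of the trace. It sends the element
$$
y_w=X^{wb_0}\Phi_1(X^{wb_1})\otimes\Phi_2(X^{wb_2})\otimes\dots\otimes\Phi_T(X^{wb_T})
$$
to $f_w$. Note that $y_w\in\HH$ does not depend on $n$, $a$ or $\theta$.

\medskip
\noindent\textsc{Step 2.} \emph{The space $\HH\otimes_R\K$ has finite dimension.} Extend scalars to $\K$. Since the central elements $H_v$ are now scalars, the monomials $X^b$ with $|b|\leq D$ span a subspace of $A_j$ of dimension $O(D^{2d})$.

Filter $M_j$ by the spans of the elements $X^b\Phi_j(X^{b'})$ with $|b|$, $|b'|\leq D$. By \eqref{eqn:Psi}, all these elements have the common right denominator
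$$
\prod_{|i|\leq CD}(1+q^{2i+1}X_{e_j}),
$$
with numerators of degree $O(D)$. Their span therefore has dimension $O(D^{2d})$. It follows that $M=M_1\otimes_\K\dots\otimes_\K M_T$ has a filtration of growth $O(D^m)$, where $m=2dT$.

The multiplications by monomials, on the left and on the right of each factor of $M$, are indexed by the lattice $\bigoplus_j(\Gamma_{j-1}\oplus\Gamma_j)$. Each of them shifts the filtration by a bounded amount, and they commute up to powers of $q^2$ given by an antisymmetric form of rank $2m$.

The space $\HH\otimes\K$ is the quotient of $M$ by the images of operators $S-1$, where each $S$ multiplies one factor by a monomial $X^b$ on the right and the next factor by $(X^b)^{-1}$ on the left. The factors are ordered cyclically here, and $\iota$ is used to go from the last one to the first one. These operators $S$ commute with each other, and they span an isotropic subspace of dimension $m$ modulo the kernel of the form.

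Choose $S_1$, \dots, $S_m$ among them that form a basis of this subspace. Complete it to a symplectic basis over $\Q$, and clear the denominators of the new vectors by a common multiple. This provides monomial operators $Y_1$, \dots, $Y_m$ that make $M$ a $\W_m$--module, where $Q$ is a nontrivial power of $q$. After reindexing its filtration, $M$ is holonomic. Lemma~\ref{lem:Holonomic} then proves the claim.

\medskip
\noindent\textsc{Step 3.} By Step 2, the elements $y_0$, $y_{\pm1}$, $y_{\pm2}$, \dots\ are linearly dependent in $\HH\otimes_R\K$. After multiplication by a suitable nonzero element of $R$, such a relation holds in $\HH$ itself. Applying the map of Step 1 proves the theorem.
\end{proof}

\section{From recursions to growth estimates}
\label{sect:Growth}

\subsection{An entire plurisubharmonic function}

Fix a sheet $\Y$. By Proposition~\ref{prop:APriori} and \eqref{eqn:Omega}, there is a constant $N>0$ such that $\log t_n\leq Cn+N\omega(\theta)$ on $\Y^\circ$. For $\theta\in\Omega$, set
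$$
U_n(\theta)=N\delta(\theta)+\max\left\{\log t_n(a,\theta);\ (a,\theta)\in\Y^\circ\right\}.
$$
Locally, this is the maximum of finitely many plurisubharmonic functions. In addition,
\begin{equation}
\label{eqn:UApriori}
U_n(\theta)\leq Cn+C\,|\Re\theta|.
\end{equation}
As a consequence, $U_n$ extends across the analytic subset $\C^c-\Omega$ to a plurisubharmonic function on $\C^c$, possibly identically $-\infty$, which still satisfies \eqref{eqn:UApriori}.

Translations by $L\Z^c$ preserve $\Y^\circ$, $\delta$ and $\omega$. Translations by $nL\Z^c$ also preserve $\E^{2\theta/n}$, and therefore $U_n$.

Let $s\geq1$ be an upper bound for the orders of the $2c$ recursions of Theorem~\ref{thm:Recursion}. Combining these recursions with Lemma~\ref{lem:Shift} and \eqref{eqn:Omega}, we obtain nonzero Laurent polynomials $P^\pm_\nu(q,h)$, independent of $n$, such that
\begin{equation}
\label{eqn:URecursion}
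U_n(\theta)\leq\max_{1\leq i\leq s}U_n(\theta\mp iL\epsilon_\nu)+C+\frac{C\omega(\theta)}n-\log\left|P^\pm_\nu\big(q,\E^{2\theta/n}\big)\right|
\end{equation}
for all $\theta$ in $\Omega$ whose coordinates have real parts in $[-1,1]$ and at which $P_\nu^\pm$ does not vanish. Here $P^\pm_\nu$ is the leading coefficient of the corresponding recursion, with $h_\nu$ multiplied by a fixed power of $q$.

We can now define the sequence of Theorem~\ref{thm:Main}. Consider the compact box
$$
\mathcal B=\left\{\theta\in\C^c;\ |\Re\theta_\nu|\leq1\text{ and }|\Im\theta_\nu|\leq(s+1)|L|\text{ for all }\nu\right\},
$$
and set
$$
\gamma_n=\max_{\mathcal B}U_n .
$$
If $\gamma_n=-\infty$, then $U_n$ is identically $-\infty$ and $t_n$ vanishes on $\Y$. Theorem~\ref{thm:Main} is trivial for such $n$, and we assume from now on that $\gamma_n$ is finite.

\subsection{Growth in the imaginary directions}

Let $\mathcal F\subset\mathcal B$ be the box defined by $|\Re\theta_\nu|\leq1$ and $0\leq\Im\theta_\nu\leq|L|$.

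\begin{lem}
\label{lem:Tube}
For $n$ large, there is a subset $E_n\subset\mathcal F$ of measure at most $n^{-2}$ such that
$$
U_n(\theta+Lw)\leq\gamma_n+C\,|w|\log n
$$
for all $\theta\in\mathcal F-E_n$ and $w\in\Z^c$.
\end{lem}

\begin{proof}
Let $P$ be one of the polynomials $P_\nu^\pm$. As a polynomial in $h$, it has a coefficient that is a nonzero Laurent polynomial in $q$. Since $q=\E^{2k\pi\I/n}$ tends to $1$ at speed $1/n$, this coefficient has modulus at least $n^{-C}$ for $n$ large.

For Laurent polynomials of bounded degree having a coefficient of modulus at least $1$, the subset of $\{\frac12\leq|h_\nu|\leq2\}$ where the modulus is at most $\lambda$ has measure at most $C\lambda^\alpha$, for some $\alpha>0$. For $n$ large, the map $\theta\mapsto\E^{2(\theta+Lw)/n}$ is injective on $\mathcal F$, with Jacobian at least $n^{-2c}/C$, and it depends only on $w$ modulo $n$. We can therefore choose a constant $C_1$ such that the inequalities
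$$
\left|P^\pm_\nu\big(q,\E^{2(\theta+Lw)/n}\big)\right|\geq n^{-C_1}\qquad\text{for all }\nu,\ \pm\text{ and }w\in\Z^c
$$
hold for $\theta\in\mathcal F$ outside a set of measure $O(n^{-3})$. The subset of $\mathcal F$ where $\omega>n$ has exponentially small measure. Let $E_n$ be the union of these two sets.

Fix $\theta\in\mathcal F-E_n$, and argue by induction on $|w|=\sum_\nu|w_\nu|$. If all $|w_\nu|\leq s$, then $\theta+Lw\in\mathcal B$ and the inequality holds by definition of $\gamma_n$. Otherwise, choose $\nu$ with $|w_\nu|>s$, and apply \eqref{eqn:URecursion} at $\theta+Lw$ with the sign of $w_\nu$. This bounds $U_n(\theta+Lw)$ by the maximum of some values $U_n(\theta+Lw')$ with $|w'|<|w|$, plus $C\log n$.
\end{proof}

\subsection{Growth in all directions}

\begin{lem}
\label{lem:PhragmenLindelof}
Suppose that $U_n(\theta)-\gamma_n\leq A\,(1+|\theta|)$ for all $\theta\in\I\R^c$, with $A\geq1$. Then
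$$
U_n(\theta)-\gamma_n\leq CA\,(1+|\theta|)\log n\qquad\text{for all }\theta\in\C^c,
$$
where $C$ is independent of $A$ and $n$.
\end{lem}

\begin{proof}
By periodicity under $nL\Z^c$, we also have $U_n-\gamma_n\leq CAn$ on $\I\R^c$. Write $\theta=x+\I y$ with $x$, $y\in\R^c$, and assume as we may that $x\neq0$. By \eqref{eqn:UApriori}, the subharmonic function
$$
\zeta\longmapsto U_n(\zeta x+\I y)-\gamma_n-C|x|\Re\zeta
$$
is bounded above on the half-plane $\Re\zeta\geq0$. It is therefore dominated by the Poisson integral of its boundary values. At $\zeta=1$, this gives
\begin{align*}
U_n(\theta)-\gamma_n&\leq C|x|+\frac A\pi\int_\R\frac{\min\big(1+|y|+|t|\,|x|,\ Cn\big)}{1+t^2}\,dt\\
&\leq C|x|+A\,(1+|y|)+CA\,|x|\log\left(2+\frac n{|x|}\right).
\end{align*}
The last term is at most $CA\,(1+|x|)\log n$.
\end{proof}

The constant $Cn$ of \eqref{eqn:UApriori} does not appear in the conclusion of this lemma. This is essential, because we have no lower bound on $\gamma_n$. For the same reason, the exceptional set of Lemma~\ref{lem:Tube} has to be removed by a bootstrap argument.

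\begin{prop}
\label{prop:Growth}
For $n$ large, $U_n(\theta)\leq\gamma_n+C\,(1+|\theta|)\log^2n$ for all $\theta\in\C^c$.
\end{prop}

\begin{proof}
Let $A_n\geq1$ be the smallest constant for which the hypothesis of Lemma~\ref{lem:PhragmenLindelof} holds. It is finite by \eqref{eqn:UApriori}.

Let $\theta_0\in\I\R^c$. The value of $U_n-\gamma_n$ at $\theta_0$ is at most its average over the unit ball centered at $\theta_0$. This ball is covered by a bounded number of translates $\mathcal F+Lw$. Outside a subset of measure $O(n^{-2})$, Lemma~\ref{lem:Tube} bounds $U_n-\gamma_n$ on the ball by $C(1+|\theta_0|)\log n$. On the remaining subset, Lemma~\ref{lem:PhragmenLindelof} bounds it by $CA_n(1+|\theta_0|)\log n$. Taking the supremum over $\theta_0$,
$$
A_n\leq C\log n+C\,\frac{\log n}{n^2}\,A_n .
$$
Consequently $A_n\leq C\log n$ for $n$ large. A second application of Lemma~\ref{lem:PhragmenLindelof} concludes the proof.
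\end{proof}

\section{Proof of the main results}
\label{sect:Proof}

We will use two classical properties of plurisubharmonic functions.
\begin{itemize}
\item[(a)] On a connected complex manifold, let $v_n$ be plurisubharmonic functions that are locally uniformly bounded above, and whose suprema over a fixed compact set are bounded below. Then the $v_n$ are bounded in $L^1_{\mathrm{loc}}$ \cite[Theorem~3.2.12]{Hor2}.
\item[(b)] If $v$ is plurisubharmonic in the unit ball of $\C^c$, with $v(0)=0$ and $v<1$, then the integral of $\E^{-v}$ over the ball of radius $\frac12$ is bounded by a constant depending only on $c$ \cite[Theorem~4.4.5]{Hor1}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
On $\Y^\circ$, we have $\log t_n\leq U_n-N\delta\leq U_n+N\omega$. The first statement therefore follows from Proposition~\ref{prop:Growth}.

For the second statement, let $y\in\Y$. The complement of $\Y^\circ$ in $\Y$ is contained in the analytic subset $\{\delta=-\infty\}$. We can consequently find a holomorphic disk in $\Y$, centered at $y$, whose boundary is contained in $\Y^\circ$. The first statement gives a uniform bound on this boundary. By Proposition~\ref{prop:APriori} and the maximum principle, the same bound holds at $y$.

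We now prove the third statement. Each point of $\mathcal B$ is the center of a round disk, contained in a complex line, whose boundary lies in $\Omega$. The small translates of such a disk have the same property. By compactness of $\mathcal B$ and the maximum principle, there is a compact subset $\mathcal B'\subset\Omega$, independent of $n$, such that $\max_{\mathcal B'}U_n\geq\gamma_n$. The function $\delta$ is bounded on $\mathcal B'$, and the preimage of $\mathcal B'$ in $\Y^\circ$ is compact. This preimage therefore contains a point where $\log t_n\geq\gamma_n-C$.

It follows that the plurisubharmonic functions
$$
v_n=\frac{\log t_n-\gamma_n}{\log^2n}
$$
satisfy the hypotheses of (a) on the connected manifold $\Y^\circ$, the upper bound being provided by the first statement.

Fix $y_0\in\Y^\circ$ and a coordinate chart around it. By (a), a small ball around $y_0$ contains for each large $n$ a point $y_n$ with $v_n(y_n)\geq-C$. Apply (b) to a fixed small multiple of $v_n-v_n(y_n)$, on a ball of fixed radius centered at $y_n$. This provides a neighborhood $\mathcal O$ of $y_0$ and a number $\alpha>0$ such that
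$$
\int_{\mathcal O}\E^{-\alpha v_n}\leq C\qquad\text{for all large }n .
$$
The subset of $\mathcal O$ where $v_n\leq-\frac2\alpha\log n$ then has measure at most $Cn^{-2}$. By the Borel--Cantelli lemma, almost every point of $\mathcal O$ belongs to only finitely many of these subsets. At such a point,
$$
\log t_n\geq\gamma_n-\frac2\alpha\log^3n
$$
for $n$ large. Countably many such neighborhoods cover $\Y^\circ$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ZeroOne}]
For almost every $y$, the sequences $\frac1n\log t_n(y)$ and $\frac1n\gamma_n$ have the same lower and upper limits. For every $y$, the lower and upper limits of the first sequence are at most those of the second one. The three statements follow.
\end{proof}

The uniformity in the first part of Theorem~\ref{thm:Main} gives a more flexible criterion for lower bounds.

\begin{cor}
\label{cor:Moving}
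Let $(a_n,\theta_n)$ be points of $\Y^\circ$ with $|\theta_n|=o(n/\log^2n)$ and $\omega(\theta_n)=o(n)$. Then, for almost every $y\in\Y$,
$$
\liminf_{n\to\infty}\frac1n\log t_n(y)\geq\liminf_{n\to\infty}\frac1n\log t_n(a_n,\theta_n).
$$
\end{cor}

\begin{proof}
The first statement of Theorem~\ref{thm:Main} gives $\log t_n(a_n,\theta_n)\leq\gamma_n+o(n)$. Combine this with the third statement.
\end{proof}

In particular, a lower bound for the generic growth rate can be obtained at characters that approach an ideal point of the component as $n$ grows.

\begin{rem}
Theorem~\ref{thm:Main} is not restricted to the hyperbolic component. For the diffeomorphism $LLR$ of the one-puncture torus, the variety $\PP$ has a second component, on which \cite[\S2 and \S4]{BWY1} observe that the leading terms of the trace cancel. With the notation of \cite[\S4]{BWY1} and $x=a_0(1+b_0)$, this component has equation $(a_0+1)x^2+a_0x+a_0=0$, and $a_0b_0c_0=-x$ on it. The function $\eta=x^2$ is not constant, so that the component is admissible. Whatever growth survives the cancellation is therefore the same at almost every point of each of its sheets.
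\end{rem}

\end{document}
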